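\documentclass[reqno]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Algl}{{\mathrm{Alg}_\ell}}
\newcommand{\Algi}{{\mathrm{Alg}_\ell^{\mathrm{ind}}}}
\newcommand{\Algh}{{\mathrm{Alg}_h}}
\newcommand{\CRing}{\mathrm{CRing}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Ex}{\mathrm{Ex}}
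\newcommand{\ind}{\mathrm{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bul}{\bullet}

\begin{document}

\title[Maps to the simplicial mapping space between algebras]{Maps from finite complexes to the simplicial mapping space between algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ and $B$ be algebras over a commutative ring. Rodr\'iguez Cirone described the homotopy groups of the simplicial set $\Hom(A,B^\Delta)$, based at zero, in terms of polynomial homotopy classes. We prove that, for every finite simplicial set $K$, the whole space of maps from $K$ to $\Hom(A,B^\Delta)$ is weakly equivalent to the mapping space from $A$ to the ind-algebra of piecewise polynomial functions $K\to B$. The same holds with an arbitrary boundary condition on any simplicial subset of $K$. We deduce an exponential law up to polynomial homotopy, and that ind-algebras form a category of fibrant objects. We also show that ind-algebras cannot be avoided. This answers in the negative a question of Rodr\'iguez Cirone on multiplication morphisms, and a question of Ellis and Rodr\'iguez Cirone on pullbacks in the $\infty$-category of algebras up to homotopy.
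\end{abstract}

\maketitle

\section{Introduction}

Algebraic $kk$-theory \cite{cortho} and the bivariant $K$-theory spectra of Garkusha \cite{garku} are built from a simplicial enrichment of the category $\Algl$ of associative, possibly nonunital algebras over a commutative unital ring $\ell$. Its mapping spaces are the simplicial sets
\[\cH(A,B):=\Hom_\Algl(A,B^\Delta),\]
which take the place of the spaces of $*$-homomorphisms in Kasparov's theory. For $C^*$-algebras, the space of maps from a compact space $K$ to $\Hom(A,B)$ is $\Hom(A,C(K,B))$, and much of the homotopy theory of $C^*$-algebras follows from this identity. The algebraic substitute for $C(K,B)$ is the ind-algebra $B^K_\bul$ of polynomial functions on the iterated subdivisions of a finite simplicial set $K$. For $L\subseteq K$ there is also the ind-algebra $B^{(K,L)}_\bul$ of functions that vanish on $L$. The identity above has no literal analogue for these, because $(B^K)^{K'}$ and $B^{K\times K'}$ are in general not isomorphic \cite[Remark 3.1.4]{cortho}.

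The closest known result concerns the cubes $\fS_n=(I^n,\partial I^n)$. It is a natural bijection
\begin{equation}\label{eq:known}\pi_n(\cH(A,B),0)\cong[A,B^{\fS_n}_\bul],\end{equation}
where brackets denote polynomial homotopy classes. It is due to Corti\~nas--Thom for $n\leq1$ \cite[Theorem 3.3.2]{cortho} and to Rodr\'iguez Cirone for all $n$ \cite[Theorem 3.10]{rc}. We prove that the $C^*$-algebraic identity holds up to weak equivalence. Following Rezk, we call a map of simplicial sets \emph{sharp} if every pullback square along it is homotopy cartesian.

\begin{thm}[Theorem \ref{thm:alg}]\label{thm:intro}
Let $A$ and $B$ be $\ell$-algebras, let $K$ be a finite simplicial set and let $L\subseteq K$ be a simplicial subset.
\begin{enumerate}[label=(\roman*)]
\item There is a natural weak equivalence
\[\mu:\cH(A,B^K_\bul)\to\Map(K,\Ex^\infty\cH(A,B)).\]
\item The restriction map $\cH(A,B^K_\bul)\to\cH(A,B^L_\bul)$ is sharp. Its fiber over any $b:A\to B^L_\bul$ is carried by $\mu$ to the space of extensions of $\mu(b)$ to $K$, by a weak equivalence.
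\item In particular, there are a natural weak equivalence and a natural bijection
\begin{align*}
\cH(A,B^{(K,L)}_\bul)&\overset{\sim}\longrightarrow\Map_*(K/L,\Ex^\infty\cH(A,B)),\\
[A,B^{(K,L)}_\bul]&\cong[\,|K/L|,|\cH(A,B)|\,]_*.
\end{align*}
\end{enumerate}
\end{thm}

The bijection \eqref{eq:known} is the case $(K,L)=\fS_n$ of the last line. Theorem \ref{thm:intro} extends it from spheres to all finite complexes, from sets of homotopy classes to spaces, and from the zero boundary condition to arbitrary ones. For instance, it computes the homotopy groups of every component of $\cH(A,B)$ (Corollary \ref{coro:base}). We prove it for any functor on commutative rings that preserves Milnor squares, so it also applies to the $\mathbb{A}^1$-singular complex of a scheme.

It is a formal consequence of adjunction that $\Map(K,\Ex^\infty\cH(A,B))$ has as $q$-simplices the morphisms $A\to B^{K\times\Delta^q}_\bul$; see \cite[Section 2]{garku}. The $q$-simplices of $\cH(A,B^K_\bul)$ are instead the morphisms $A\to(B^K_\bul)^{\Delta^q}$, and the problem is to compare the two. The comparison map is the multiplication morphism of \cite{rc}. There it is combined with Garkusha's Hauptlemma \cite{garku} to compare edges when $K$ is a cube. Our proof uses neither the Hauptlemma nor \eqref{eq:known}. We show that one subdivision makes room for a polynomial collar around a subcomplex, and that this suffices to make restriction sharp. The rest is an induction over cells. The use of a collar is modelled on Dold's weak covering homotopy property \cite{dold}. Theorem \ref{thm:intro} itself has smooth counterparts for sheaves on manifolds, due to Madsen--Weiss \cite[Appendix A]{mw} and to Berwick-Evans, Boavida de Brito and Pavlov \cite{bbp}.

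Our first application concerns the multiplication morphisms $(B^K)^{K'}\to B^{K\times K'}$. In \cite[Examples 3.5 and 3.6]{rc} they are shown to be homotopy equivalences when $K$ and $K'$ are simplices, and to be inverted by all excisive homotopy invariant homology theories. Whether they are always homotopy equivalences is left open there.

\begin{thm}[Theorem \ref{thm:exp} and Proposition \ref{prop:torus}]
For all $B$ and all finite $K$ and $K'$, the multiplication morphism $(B^K_\bul)^{K'}_\bul\to B^{K\times K'}_\bul$ is a homotopy equivalence of ind-algebras, and likewise for pairs. If $B=\ell\neq0$ and $K=K'=\partial\Delta^2$, then none of its components is a homotopy equivalence of algebras.
\end{thm}

Our second application concerns the Dwyer--Kan localization $\Algh$ of $\Algl$ at the polynomial homotopy equivalences. Separable $C^*$-algebras with their homotopy equivalences form a category of fibrant objects \cite{uuye}. Ellis and Rodr\'iguez Cirone showed that the algebraic analogue fails for the natural choices of fibrations, and they left open whether $\Algh$ has pullbacks \cite[Sections 1 and 3]{er}.

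\begin{thm}[Theorems \ref{thm:cfo} and \ref{thm:unbounded}]
If $\ell\neq0$, then $\Algh$ does not have pullbacks. On the other hand, ind-algebras form a category of fibrant objects whose homotopy category contains the polynomial homotopy category of algebras as a full subcategory.
\end{thm}

Section \ref{sec:prelim} collects background material, and section \ref{sec:main} contains the proof of Theorem \ref{thm:intro}. The positive applications are in section \ref{sec:ind} and the counterexamples are in section \ref{sec:test}. In that last section we also show that, over a domain, finite pointed complexes embed fully faithfully into ind-algebras up to homotopy.

\section{Preliminaries}\label{sec:prelim}

Unadorned tensor products are over $\Z$. We write $\CRing$ for the category of commutative unital rings. A \emph{pair} $(K,L)$ consists of a finite simplicial set and a simplicial subset, and $K/\emptyset$ means $K$ with a disjoint base point. We put $I=\Delta^1$.

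\subsection{Subdivision}
The subdivision functor $\sd$ preserves colimits and inclusions, and the last vertex map $\gamma_K:\sd K\to K$ is a natural weak equivalence \cite[Section III.4]{goja}. Write $\gamma^m_K:\sd^mK\to K$ for its iterate. As in \cite{cortho,garku}, the transition maps of the tower $\{\sd^rK\}_r$ are the $\gamma_{\sd^rK}$. Accordingly, if $\Ex$ is the right adjoint of $\sd$ and $j_X:X\to\Ex X$ is adjoint to $\gamma_X$, we let $\Ex^\infty X$ be the colimit of the $\Ex^rX$ along the maps $\Ex^r(j_X)$. For finite $K$ we then have
\begin{equation}\label{eq:ex}\Hom(K,\Ex^\infty X)=\colim_r\Hom(\sd^rK,X).\end{equation}

Kan's functor uses the maps $j_{\Ex^rX}$ instead, so let us check that $X\to\Ex^\infty X$ is still a fibrant replacement. Each $\Ex^r(j_X)$ is a weak equivalence. A horn $\Lambda\to\Ex^\infty X$ is given by some $a:\sd^r\Lambda\to X$. The inclusion $\sd^r\Lambda\subseteq\sd^r\Delta^n$ is a trivial cofibration of finite simplicial sets. By Kan's theorem, the composite of $a$ with $X\to\Ex^mX$ therefore extends to $\sd^r\Delta^n$ for large $m$. By adjunction $a\circ\gamma^m_{\sd^r\Lambda}$ extends to $\sd^{r+m}\Delta^n$, and this fills the horn.

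\subsection{Sharp maps}\label{sec:sharp}
Kan fibrations and maps to a point are sharp. The following facts are immediate from the definition. Sharp maps are closed under composition and base change. Their fibers over vertices are homotopy fibers. A base change of a sharp weak equivalence is a weak equivalence.

We use the following criterion \cite[Theorem 4.1 and Remark 4.2]{rezk}; see also \cite[Lemma 1.4.B]{wald}. \emph{A map $E\to G$ is sharp if and only if, for all $\Delta^m\to\Delta^q\to G$, the map $\Delta^m\times_GE\to\Delta^q\times_GE$ is a weak equivalence.} By the two-out-of-three property, it is enough to consider $m=0$.

\subsection{Polynomial functions}\label{sec:poly}
Let $\Z^\Delta$ be the simplicial ring with
\[\Z^{\Delta^q}=\Z[t_0,\dots,t_q]/\langle1-\textstyle\sum t_i\rangle,\qquad \alpha^*t_i=\sum_{\alpha(j)=i}t_j.\]
For an algebra $B$ and a simplicial set $K$, put $B^\Delta=B\otimes\Z^\Delta$ and $B^K=\Hom(K,B^\Delta)$. The functor $K\mapsto B^K$ turns colimits into limits. If $(K,L)$ is a pair, then $\Z^K$ is a free abelian group, $B^K\cong B\otimes\Z^K$, and $\Z^K\to\Z^L$ is onto \cite[Lemma 3.1.2 and Proposition 3.1.3]{cortho}. Hence $\Z^K\to\Z^L$ has an additive section, and
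\[B^{(K,L)}_r:=\ker\left(B^{\sd^rK}\to B^{\sd^rL}\right)\cong B\otimes\Z^{(K,L)}_r.\]
These algebras form a directed system $B^{(K,L)}_\bul$. We omit $L$ when it is empty.

The \emph{multiplication morphism} of \cite[Section 3.1]{rc} is the ring homomorphism
\begin{gather*}
\mu_{r,s}:\Z^{\sd^rK}\otimes\Z^{\sd^sK'}\to\Z^{\sd^{r+s}(K\times K')},\\
a\otimes a'\mapsto(\gamma^s_{\sd^rK}\circ\sd^{r+s}\pr_1)^*a\cdot(\gamma^r_{\sd^sK'}\circ\sd^{r+s}\pr_2)^*a'.
\end{gather*}
It is natural in $K$ and $K'$, and it commutes with the transition maps in $r$ and $s$ because $\gamma$ is natural. Restricting it and tensoring with $B$ gives a morphism
\begin{equation}\label{eq:mu}\big(B^{(K,L)}_\bul\big)^{(K',L')}_\bul\to B^{(K\times K',\,K\times L'\cup L\times K')}_\bul.\end{equation}

\subsection{Homotopy and ind-algebras}\label{sec:htpy}
An \emph{elementary homotopy} is a homomorphism $A\to B[u]$. Its ends are obtained by setting $u=0$ and $u=1$. Elementary homotopies generate the relation of \emph{homotopy}, and we write $[\Algl]$ for the quotient category, with hom-sets $[A,B]=\pi_0\cH(A,B)$. Each $q$-simplex $\epsilon:[q]\to[1]$ of $\Delta^1$ gives an element $\epsilon^*t_1\in\Z^{\Delta^q}$. Substituting these elements for $u$ turns an elementary homotopy, in either variable, into a simplicial homotopy between the induced maps on $\cH(-,-)$.

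Let $\Algi$ be the category of ind-algebras. For an algebra $A$ and an ind-algebra $B=\{B_j\}$, put
\[\cH(A,B)=\colim_j\cH(A,B_j),\qquad[A,B]=\colim_j[A,B_j]=\pi_0\cH(A,B).\]
We write $B^{(K,L)}_\bul$ for the ind-algebra $(j,r)\mapsto(B_j)^{(K,L)}_r$. A morphism of ind-algebras is a \emph{homotopy equivalence} if it becomes invertible in $[\Algl]^\ind$. By the Yoneda lemma, $B\mapsto[-,B]$ is a fully faithful functor from $[\Algl]^\ind$ to presheaves on $[\Algl]$.

\subsection{Complexes}
By a \emph{complex} we mean a simplicial set isomorphic to a simplicial subset of some $\Delta^N$. We identify the nondegenerate simplices of a complex $P$ with their sets of vertices and call them simply its simplices. Products and subdivisions of complexes are complexes. Indeed, $\sd P$ is the nerve of the poset of simplices of $P$, and $\gamma(\sigma)=\max\sigma$. A subcomplex $Q\subseteq P$ is \emph{full} if it contains every simplex whose vertices lie in $Q$. The subcomplex $\sd Q\subseteq\sd P$ is always full.

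A \emph{vertex map} $g:P'\to P$ is a function on vertices that takes simplices to simplices. It need not preserve the order. Two vertex maps $g_0,g_1$ are \emph{contiguous} if $g_0(\sigma)\cup g_1(\sigma)$ is a simplex for every simplex $\sigma$. The next two lemmas are standard; for the combinatorial argument in the second one see \cite{barmin}.

\begin{lem}\label{lem:pres}
Let $P$ and $P'$ be complexes.
\begin{enumerate}[label=(\roman*)]
\item The ring $\Z^P$ is presented by the barycentric coordinates $t_v$ of the vertices, with relations $\sum_vt_v=1$ and $\prod_{v\in S}t_v=0$ for each nonempty set $S$ that is not a simplex.
\item A vertex map $g:P'\to P$ functorially induces a ring homomorphism $g^*:\Z^P\to\Z^{P'}$, given by $g^*t_v=\sum_{g(w)=v}t_w$.
\item If $g_0,g_1:P'\to P$ are contiguous, then $t_v\mapsto(1-u)g_0^*t_v+ug_1^*t_v$ defines a ring homomorphism $\Z^P\to\Z^{P'}[u]$.
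\end{enumerate}
\end{lem}
\begin{proof}
Let $P\subseteq\Delta^N$. The map $\Z^{\Delta^N}\to\Z^P$ is onto, and it kills the monomials listed in (i). Represent an element of its kernel by a homogeneous polynomial $f$ of positive degree, multiplying by powers of $\sum t_v$ as needed. Let $\sigma$ be a simplex of $P$ and set $t_v=0$ for $v\notin\sigma$. The result is homogeneous and divisible by $1-\sum_{v\in\sigma}t_v$, so it is zero. Thus no monomial of $f$ is supported on a simplex of $P$, which proves (i).

For (ii) and (iii), the relations can be checked after restricting to each simplex $\sigma$ of $P'$. There the image of $t_v$ vanishes unless $v$ lies in the simplex $g(\sigma)$, respectively $g_0(\sigma)\cup g_1(\sigma)$.
\end{proof}

\begin{lem}\label{lem:simplex}
For all $p,r\geq0$, the identity of $\sd^r\Delta^p$ is joined to a constant map by a chain of contiguous vertex maps.
\end{lem}
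\begin{proof}
This is clear for $r=0$. By induction, it suffices to show that if $g_0,g_1:P'\to P$ are contiguous, then the maps $\sigma\mapsto g_i(\sigma)$ from $\sd P'$ to $\sd P$ are joined by such a chain. Both are order-preserving and bounded above by the order-preserving map $\sigma\mapsto g_0(\sigma)\cup g_1(\sigma)$. So let $\varphi\leq\psi$ be order-preserving maps between finite posets. List the elements $x_1,\dots,x_m$ of the source so that $x_i\leq x_j$ implies $i\leq j$. Let $\varphi_k$ agree with $\varphi$ on $x_1,\dots,x_k$ and with $\psi$ elsewhere. Each $\varphi_k$ preserves the order, and the images of a chain under $\varphi_{k-1}$ and $\varphi_k$ together form a chain. Thus $\psi=\varphi_0,\dots,\varphi_m=\varphi$ is a chain of contiguous maps.
\end{proof}

\section{Main theorem}\label{sec:main}

\subsection{Gluing functors}\label{sec:gluing}
By a \emph{Milnor square} we mean a cartesian square in $\CRing$
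\[\xymatrix{R\ar[r]\ar[d]&R_1\ar[d]\\R_2\ar[r]&R_{12}}\]
in which $R_1\to R_{12}$ has an additive section. The sequence $0\to R\to R_1\oplus R_2\to R_{12}\to0$ is then split exact, so the square stays cartesian after tensoring with any ring or algebra.

\begin{defi}
A \emph{gluing functor} is a functor $F:\CRing\to\Set$ that sends the zero ring to a point and Milnor squares to cartesian squares.
\end{defi}

\begin{exa}\label{exa:gluing}
If $A$ is an algebra and $B=\{B_j\}$ is an ind-algebra, then
\[F(R)=\colim_j\Hom_\Algl(A,B_j\otimes R)\]
is a gluing functor. The same recipe works for unital algebras, for algebras with a group action and for Lie algebras. If $Y$ is a scheme and $C\in\CRing$, then $R\mapsto Y(C\otimes R)$ is a gluing functor, because $\mathrm{Spec}$ takes Milnor squares to pushouts of schemes \cite[Tag 0ET0]{stacks}.
\end{exa}

Fix a gluing functor $F$. For $R\in\CRing$ let $F[R]$ be the simplicial set $[q]\mapsto F(R\otimes\Z^{\Delta^q})$. For a finite simplicial set $K$, put
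\[F_K:=\colim_rF[\Z^{\sd^rK}],\qquad X:=F_{\Delta^0}=F[\Z].\]
As in section \ref{sec:htpy}, a ring homomorphism $R\to R'[u]$ naturally induces a simplicial homotopy $F[R]\times\Delta^1\to F[R']$.

By section \ref{sec:poly}, the functors $K\mapsto\Z^{\sd^rK}$ send pushouts along inclusions to Milnor squares. Therefore $F_\emptyset$ is a point and, for $L\subseteq K$ and any $L\to L'$ with $L'$ finite,
\begin{equation}\label{eq:glue}F_{K\cup_LL'}\cong F_K\times_{F_L}F_{L'}.\end{equation}
For the same reason, the natural map $F(\Z^K)\to\Hom(K,X)$ is bijective for finite $K$: this holds for simplices, and both sides turn the attachment of a cell into a pullback. With \eqref{eq:ex} this gives
\[\Map(K,\Ex^\infty X)_q=\colim_rF\big(\Z^{\sd^r(K\times\Delta^q)}\big).\]
So the homomorphisms $\mu_{r,0}:\Z^{\sd^rK}\otimes\Z^{\Delta^q}\to\Z^{\sd^r(K\times\Delta^q)}$ define a map
\begin{equation}\label{eq:comparison}\mu:F_K\to\Map(K,\Ex^\infty X),\end{equation}
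natural in $K$ and in $F$. For $K=\Delta^0$ it is the canonical map $X\to\Ex^\infty X$.

\subsection{Collars}
Let $Q$ be a subcomplex of a complex $P$, and consider the ring
\[M:=\{(a,f)\in\Z^P\times\Z^Q[u]\;:\;a|_Q=f(0)\}.\]
It consists of the functions on $P$ with a cylinder attached along $Q$, and it is defined by a Milnor square. Let $\iota:\Z^P\to M$ be given by $\iota(a)=(a,a|_Q)$. The next lemma maps $\sd P$ to this mapping cylinder, sending $\sd Q$ to its free end.

\begin{lem}\label{lem:collar}
Suppose that $Q$ is full in $P$. Then there are ring homomorphisms $c:M\to\Z^{\sd P}$ and $h:\Z^P\to\Z^{\sd P}[u]$ such that:
\begin{enumerate}[label=(\roman*)]
\item $c(a,f)|_{\sd Q}=\gamma_Q^*(f(1))$;
\item $h$ is an elementary homotopy from $\gamma_P^*$ to $c\circ\iota$;
\item $h(a)|_{\sd Q}$ is the constant polynomial $\gamma_Q^*(a|_Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a simplex $\sigma$ of $P$, let $g(\sigma)$ be the last vertex of $\sigma$ that lies in $Q$ if there is one, and the last vertex of $\sigma$ otherwise. Both $g$ and $\gamma$ send a chain $\sigma_0\subset\dots\subset\sigma_k$ into $\sigma_k$. They are therefore contiguous vertex maps $\sd P\to P$, and they agree on $\sd Q$. Let $h$ be the homotopy from $\gamma^*$ to $g^*$ given by Lemma \ref{lem:pres}. It satisfies (iii).

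Let $N\subseteq\sd P$ be the full subcomplex spanned by the $\sigma$ that have a vertex in $Q$. Let $N'\subseteq\sd P$ be the full subcomplex spanned by the $\sigma$ that are not simplices of $Q$. If some member of a chain is a simplex of $Q$, then so is the smallest one, and hence all members have a vertex in $Q$. Thus $\sd P=N\cup N'$. Since $Q$ is full, $g$ restricts to a vertex map $g_N:N\to Q$.

Let $\chi\in\Z^N$ be the sum of the coordinates $t_\sigma$, where $\sigma$ runs over the simplices of $Q$. Then $\chi=1$ on $\sd Q$ and $\chi=0$ on $N\cap N'$. For $(a,f)\in M$ with $f=\sum_if_iu^i$, define
\[c(a,f)|_{N'}=(g^*a)|_{N'},\qquad c(a,f)|_N=\sum_ig_N^*(f_i)\,\chi^i.\]
On $N\cap N'$ the second expression equals $g_N^*(f_0)=g_N^*(a|_Q)$, so it agrees with the first one. Hence $c$ is a well-defined ring homomorphism. We have $c\circ\iota=g^*$, which gives (ii). Finally, (i) holds because $\chi=1$ and $g=\gamma$ on $\sd Q$.
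\end{proof}

\begin{prop}\label{prop:sharp}
For every gluing functor $F$ and every pair $(K,L)$, the restriction map $F_K\to F_L$ is sharp.
\end{prop}
\begin{proof}
We obtain $K$ from $L$ by attaching finitely many cells, and sharp maps are closed under base change and composition. By \eqref{eq:glue} we may thus assume that $(K,L)=(\Delta^p,\partial\Delta^p)$.

Fix a simplex $b:\Delta^q\to F_L$ and a vertex $v$ of $\Delta^q$. Put $E=\Delta^q\times_{F_L}F_K$, and let $E^v$ be the fiber of $E\to\Delta^q$ over $v$. By section \ref{sec:sharp}, we must show that $E^v\subseteq E$ is a weak equivalence.

Represent $b$ by a compatible family $b_r\in F(\Z^{\sd^rL}\otimes\Z^{\Delta^q})$, defined for $r\geq r_0\geq1$. Then $E=\colim_rE_r$, where an $n$-simplex of $E_r$ is a pair $(\alpha,x)$ with
\[\alpha:[n]\to[q],\qquad x\in F(\Z^{\sd^rK}\otimes\Z^{\Delta^n}),\qquad x|_{\sd^rL}=\alpha^*b_r.\]
Let $\pi:E_r\to\Delta^q$ be the projection and let $E^v_r$ be its fiber over $v$.

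\emph{Claim.} The transition map $(|E_r|,|E_r^v|)\to(|E_{r+1}|,|E_{r+1}^v|)$ is homotopic, through maps of pairs, to a map with image in $|E^v_{r+1}|$.

Apply Lemma \ref{lem:collar} to $P=\sd^rK$ and its full subcomplex $Q=\sd^rL$. For order-preserving maps $\alpha,\beta:[n]\to[q]$, define a ring homomorphism
\[\lambda_{\alpha,\beta}:\Z^{\Delta^q}\to\Z[u]\otimes\Z^{\Delta^n},\qquad t_i\mapsto(1-u)\,\alpha^*t_i+u\,\beta^*t_i.\]
Given $n$-simplices $(\alpha,x)$ of $E_r$ and $\beta$ of $\Delta^q$, put
\[y=F(\id\otimes\lambda_{\alpha,\beta})(b_r)\in F(\Z^Q[u]\otimes\Z^{\Delta^n}).\]
At $u=0$ this element is $\alpha^*b_r=x|_Q$, and at $u=1$ it is $\beta^*b_r$. Since $F$ is a gluing functor, $x$ and $y$ come from a unique $z\in F(M\otimes\Z^{\Delta^n})$. By Lemma \ref{lem:collar}(i), the restriction of $F(c\otimes\id)(z)$ to $\sd Q$ is $\beta^*b_{r+1}$. Every step is natural in $[n]$, so we obtain a simplicial map
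\[T:E_r\times\Delta^q\to E_{r+1},\qquad T\big((\alpha,x),\beta\big)=\big(\beta,F(c\otimes\id)(z)\big),\]
with $\pi\circ T=\pr_2$.

If $\beta=\alpha$, then $\lambda_{\alpha,\beta}$ does not involve $u$, and $z=F(\iota\otimes\id)(x)$ by uniqueness. Hence $T\circ(\id,\pi)$ is the map induced by $c\circ\iota$. By parts (ii) and (iii) of Lemma \ref{lem:collar}, $h$ induces a homotopy $E_r\times\Delta^1\to E_{r+1}$ over $\Delta^q$ from the transition map to $T\circ(\id,\pi)$. Follow its realization by the homotopy
\[(e,s)\mapsto|T|\big(e,(1-s)\,|\pi|(e)+sv\big),\qquad e\in|E_r|,\ s\in[0,1].\]
Both homotopies keep $|E^v_r|$ inside $|E^v_{r+1}|$, and the second one ends in $|E^v_{r+1}|$. This proves the claim.

A map $(D^n,S^{n-1})\to(|E|,|E^v|)$ has its image in the realization of a finite simplicial subset of $E$. It therefore lifts to $(|E_r|,|E^v_r|)$ for some $r$. By the claim it is homotopic, through maps of pairs, to a map into $|E^v|$. As this holds for all $n\geq0$, the inclusion $E^v\subseteq E$ is a weak equivalence.
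\end{proof}

\subsection{Main theorem}
Call a contravariant functor $G$ from finite simplicial sets to simplicial sets \emph{cellular} if:
\begin{enumerate}[label=(C\arabic*)]
\item $G(\emptyset)$ is a point, and $G$ sends pushouts along inclusions to pullbacks;
\item $G$ sends inclusions to sharp maps;
\item $G(\Delta^0)\to G(\Delta^p)$ is a weak equivalence for every $p$.
\end{enumerate}
For example, $\Map(-,Z)$ is cellular if $Z$ is a Kan complex.

\begin{lem}\label{lem:cell}
Let $\varphi:G\to G'$ be a natural transformation of cellular functors such that $\varphi_{\Delta^0}$ is a weak equivalence. Then $\varphi_K$ is a weak equivalence for every finite $K$. Moreover, for each pair $(K,L)$ and each vertex $b$ of $G(L)$, it induces a weak equivalence from the fiber of $G(K)\to G(L)$ over $b$ to the fiber of $G'(K)\to G'(L)$ over $\varphi(b)$.
\end{lem}
\begin{proof}
The first assertion holds for $\emptyset$ by (C1) and for simplices by (C3). By (C1) and (C2), both functors send a pushout $K=K_0\cup_{\partial\Delta^p}\Delta^p$ to a homotopy cartesian square. The first assertion follows by induction on the dimension and on the number of cells of top dimension. The second one follows because, by (C2), the fibers are homotopy fibers.
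\end{proof}

\begin{thm}\label{thm:gluing}
Let $F$ be a gluing functor and put $X=F[\Z]$. Then $K\mapsto F_K$ is cellular, and $\mu:F_K\to\Map(K,\Ex^\infty X)$ is a weak equivalence for every finite $K$. For each pair $(K,L)$ and each vertex $b$ of $F_L$, the map $\mu$ induces a weak equivalence from the fiber of $F_K\to F_L$ over $b$ to the space of maps $K\to\Ex^\infty X$ that extend $\mu(b)$.
\end{thm}
\begin{proof}
Condition (C1) is \eqref{eq:glue}, and (C2) is Proposition \ref{prop:sharp}. By Lemmas \ref{lem:pres} and \ref{lem:simplex}, the identity of $\Z^{\sd^r\Delta^p}$ is joined by elementary homotopies in $\CRing$ to the evaluation at a vertex. Hence $F[\Z]\to F[\Z^{\sd^r\Delta^p}]$ is a weak equivalence for every $r$, and (C3) follows on passing to the colimit. Since $X\to\Ex^\infty X$ is a weak equivalence, Lemma \ref{lem:cell} applies to \eqref{eq:comparison}.
\end{proof}

\begin{thm}\label{thm:alg}
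The assertions of Theorem \ref{thm:intro} hold for every algebra $A$, every ind-algebra $B$ and every pair $(K,L)$.
\end{thm}
\begin{proof}
For the first functor of Example \ref{exa:gluing} we have $X=\cH(A,B)$ and $F_K=\cH(A,B^K_\bul)$. So (i) and (ii) are instances of Theorem \ref{thm:gluing}. Tensoring with $\Z^{\Delta^q}$ preserves kernels, and filtered colimits commute with fibers. The fiber of $F_K\to F_L$ over $0$ is therefore $\cH(A,B^{(K,L)}_\bul)$. This gives the weak equivalence in (iii), and the bijection follows on applying $\pi_0$.
\end{proof}

On vertices, $\mu$ is the adjunction bijection used in the proof of \cite[Theorem 3.10]{rc}. For $(K,L)=\fS_n$ we therefore recover precisely \eqref{eq:known}. Other boundary conditions give the following.

\begin{coro}\label{coro:base}
Let $f:A\to B$ be an algebra homomorphism and let $n\geq1$. Consider the homomorphisms $A\to B^{\sd^rI^n}$ that restrict on $\sd^r\partial I^n$ to the constant function $f$. Let $\Pi_r$ be the set of these, modulo the equivalence relation generated by the elementary homotopies that are constant on $\sd^r\partial I^n$. Then
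\[\pi_n(\cH(A,B),f)\cong\colim_r\Pi_r.\]
\end{coro}
\begin{proof}
Apply Theorem \ref{thm:intro}(ii) to $\fS_n$, with $b$ the constant function $f$, and take $\pi_0$ of the fibers.
\end{proof}

\section{The homotopy theory of ind-algebras}\label{sec:ind}

\subsection{The exponential law}
Call a morphism $f$ of ind-algebras a \emph{weak equivalence} if $\cH(A,f)$ is a weak equivalence for every algebra $A$. By section \ref{sec:htpy}, a weak equivalence is a homotopy equivalence, and the two notions coincide for homomorphisms of algebras.

\begin{thm}\label{thm:exp}
For every algebra $B$ and all pairs $(K,L)$ and $(K',L')$, the multiplication morphism \eqref{eq:mu} is a weak equivalence, and hence a homotopy equivalence of ind-algebras.
\end{thm}
\begin{proof}
Fix $A$, $B$ and $(K,L)$, and put
\[G(K')=\cH\big(A,(B^{(K,L)}_\bul)^{K'}_\bul\big),\qquad G'(K')=\cH\big(A,B^{(K\times K',L\times K')}_\bul\big).\]
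The functor $G$ is cellular by Theorem \ref{thm:gluing}, applied to the gluing functor defined by $A$ and the ind-algebra $B^{(K,L)}_\bul$.

We check that $G'$ is cellular. Let $F(R)=\Hom_\Algl(A,B\otimes R)$, so that $G'(K')$ is the fiber of $F_{K\times K'}\to F_{L\times K'}$ over $0$. Then (C1) follows from \eqref{eq:glue}, and (C3) follows from Theorem \ref{thm:intro}(iii). For (C2), let $L'\subseteq K'$ and put $W=K\times L'\cup L\times K'$. By \eqref{eq:glue}, $G'(L')$ is the fiber of $F_W\to F_{L\times K'}$ over $0$. Hence $G'(K')\to G'(L')$ is a base change of the sharp map $F_{K\times K'}\to F_W$. Its fiber over $0$ is $\cH(A,B^{(K\times K',W)}_\bul)$.

The multiplication morphisms define a natural transformation $G\to G'$. At $\Delta^0$ it is an isomorphism, because there $\mu_{r,s}$ is the transition map $B^{(K,L)}_r\to B^{(K,L)}_{r+s}$. By Lemma \ref{lem:cell}, it induces a weak equivalence between the fibers over $0$ of $G(K')\to G(L')$ and $G'(K')\to G'(L')$. This is the map obtained by applying $\cH(A,-)$ to \eqref{eq:mu}.
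\end{proof}

As a consequence, the barycentric subdivisions of the cube in \eqref{eq:known} can be replaced by rectangular grids.

\begin{coro}
For all algebras $A$ and $B$ and all $n\geq1$, there is a natural bijection
\[\pi_n(\cH(A,B),0)\cong\colim_r\big[A,B\otimes(\Z^{\fS_1}_r)^{\otimes n}\big].\]
\end{coro}
\begin{proof}
Tensoring with a ring preserves homotopy equivalences of ind-algebras. On passing to the colimit, so does tensoring with $\Z^{\fS_1}_\bul$. By Theorem \ref{thm:exp} and induction, $B\otimes(\Z^{\fS_1}_\bul)^{\otimes n}\to B^{\fS_n}_\bul$ is a homotopy equivalence. The diagonal is cofinal in the indexing set of its source.
\end{proof}

\subsection{A category of fibrant objects}
Call a morphism $f$ of ind-algebras a \emph{fibration} if $\cH(A,f)$ is sharp for every algebra $A$.

\begin{thm}\label{thm:cfo}
With these fibrations and weak equivalences, $\Algi$ is a category of fibrant objects in the sense of Brown \cite{brown}, with path objects $B\to B^I_\bul\to B\times B$. If $A$ is an algebra and $B$ is an ind-algebra, then
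\[[A,B]\cong\Hom_{\Ho(\Algi)}(A,B).\]
In particular, $[\Algl]\to\Ho(\Algi)$ is fully faithful.
\end{thm}
\begin{proof}
Every diagram $B\to D\leftarrow C$ of ind-algebras is isomorphic to a directed system of such diagrams of algebras, and its pullback can be computed levelwise \cite[Appendix]{am}. So $\Algi$ has finite limits. The functors $\cH(A,-)$ preserve them, since $\Z^{\Delta^q}$ is flat.

Weak equivalences contain the isomorphisms and satisfy two-out-of-three. By section \ref{sec:sharp}, fibrations contain the isomorphisms and the maps to $0$, and are closed under composition and base change. Likewise, trivial fibrations are closed under base change. The remaining axiom asks for path objects. By Theorem \ref{thm:gluing}, $B\to B^I_\bul$ is a weak equivalence and $B^I_\bul\to B^{\partial I}_\bul=B\times B$ is a fibration.

For any algebra $C$, the inclusion $C\to C[u]$ is a weak equivalence. Homotopic maps thus become equal in $\Ho(\Algi)$, and we get a map $\theta:[A,B]\to\Hom_{\Ho(\Algi)}(A,B)$. The functor $[A,-]=\pi_0\cH(A,-)$ inverts weak equivalences, so it descends to $\Ho(\Algi)$, and $\theta$ is natural on that category. It follows that $\varphi\mapsto\varphi_*[\id_A]$ is inverse to $\theta$.
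\end{proof}

\begin{rem}
For homomorphisms $B\to D\leftarrow C$, it follows that
\[\cH(A,B\times_DD^I_\bul\times_DC)\]
is the homotopy pullback of $\cH(A,B)\to\cH(A,D)\leftarrow\cH(A,C)$. Taking $C=0$ gives a Puppe sequence for polynomial homotopy classes that needs no stabilization; compare \cite[Excision Theorem A]{garku}.
\end{rem}

\section{Algebras of functions as test objects}\label{sec:test}

\subsection{Recovering a complex}
Let $D$ be a commutative unital domain. For a complex $P$, put
\[S_D(P):=\Hom_\CRing(\Z^P,D^\Delta).\]
There is a natural map $\eta:P\to S_D(P)$, which sends $x:\Delta^q\to P$ to the composite $\Z^P\to\Z^{\Delta^q}\to D^{\Delta^q}$.

The \emph{support} of a unital homomorphism $\varphi$ from $\Z^P$ to a domain is the set of vertices $v$ with $\varphi(t_v)\neq0$. By Lemma \ref{lem:pres}(i) it is a simplex of $P$. Moreover, $\varphi$ factors through $\Z^{P'}$, for a subcomplex $P'$, if and only if its support is a simplex of $P'$.

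Results of the following kind go back to Kan--Miller \cite{km} and Jardine \cite{jardine}. We include a proof of the case we need.

\begin{lem}\label{lem:km}
The map $\eta:P\to S_D(P)$ is a weak equivalence.
\end{lem}
\begin{proof}
Each $D^{\Delta^q}$ is a domain. By the description in terms of supports, $S_D$ preserves unions and intersections of subcomplexes. We have $S_D(\emptyset)=\emptyset$. Also $S_D(\Delta^p)\cong(D^\Delta)^p$, which is contractible by the homotopy $(d,\epsilon)\mapsto\epsilon^*(t_1)\,d$. Any other complex is the union of two proper subcomplexes. We conclude by the gluing lemma and induction on the number of simplices.
\end{proof}

Suppose that $D$ is also an $\ell$-algebra, and let $*$ be a vertex of $P$. The algebra $\ell^P$ is the unitalization of $\ell^{(P,*)}_0$, and a homomorphism from $\ell^P$ to a domain is either unital or zero. Hence
\begin{equation}\label{eq:test}\cH\big(\ell^{(P,*)}_0,D\big)=S_D(P),\qquad\cH(\ell^P,D)=S_D(P)\sqcup\{0\}.\end{equation}
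Under the first identification, the zero homomorphism corresponds to $\eta(*)$.

\subsection{Subdivisions cannot be bounded}
In the next two results we assume $\ell\neq0$, and $k$ denotes the quotient of $\ell$ by a maximal ideal. The first result answers the question in \cite[Example 3.5]{rc}.

\begin{prop}\label{prop:torus}
Let $K=\partial\Delta^2$ and let $r,s\geq0$. Then $\ell^{\sd^{r+s}(K\times K)}$ is not a retract of $(\ell^{\sd^rK})^{\sd^sK}$ in $[\Algl]$. In particular, the multiplication morphism between these algebras is not a homotopy equivalence.
\end{prop}
\begin{proof}
Put $P=\sd^{r+s}(K\times K)$ and $R=\ell\otimes\Z^{\sd^rK}\otimes\Z^{\sd^sK}$. Suppose that $\alpha:\ell^P\to R$ has a left inverse up to homotopy. Then $\alpha^*:\cH(R,k)\to\cH(\ell^P,k)$ is onto in homology.

For edges $e$ of $\sd^rK$ and $e'$ of $\sd^sK$, consider the restriction
\[\rho_{e,e'}:R\to k\otimes\Z^e\otimes\Z^{e'}\cong k[x,y].\]
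There are $9\cdot2^{r+s}$ of these maps. Considering supports in each factor, we see that every homomorphism $R\to k^{\Delta^q}$ factors through one of them. Each composite $\rho_{e,e'}\circ\alpha$ is either zero or has a simplex of $P$ as its support.

Now $P$ is a triangulated torus with $18\cdot6^{r+s}$ triangles, so some triangle is not among these supports. Let $P'$ be obtained from $P$ by deleting the interior of that triangle. Under \eqref{eq:test}, the image of $\alpha^*$ lies in $S_k(P')\sqcup\{0\}$. By Lemma \ref{lem:km}, the map $H_2(P')\to H_2(P)$ is then onto. This is impossible, since $H_2(P')=0$ and $H_2(P)=\Z$.
\end{proof}

Recall that $\Algh$ is the Dwyer--Kan localization of $\Algl$ at the homotopy equivalences. By \cite[Proposition 1.3]{er}, it is the coherent nerve of $\Algl$ enriched in the Kan complexes $\Ex^\infty\cH(A,B)$.

\begin{thm}\label{thm:unbounded}
Let $\ell\neq0$ and $n\geq1$.
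\begin{enumerate}[label=(\roman*)]
\item For every $r$ there is an algebra $A$ such that $[A,\ell^{\fS_n}_r]\to\pi_n(\cH(A,\ell),0)$ is not onto.
\item The functor $A\mapsto\pi_n(\cH(A,\ell),0)$ is not representable in $[\Algl]$.
\item The diagram $0\to\ell\leftarrow0$ has no pullback in $\Algh$. Consequently, no class of fibrations makes $\Algl$ a category of fibrant objects whose weak equivalences are the homotopy equivalences.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $P$ be an iterated subdivision of $\partial\Delta^{n+1}$ with more $n$-simplices than $\sd^rI^n$. Choose a vertex $*$ of $P$ and put $A=\ell^{(P,*)}_0$. The weak equivalence $\eta$ factors as
\[P\to\cH(A,\ell)\to\cH(A,k)=S_k(P).\]
So $\pi_n\cH(A,\ell)\to\pi_nS_k(P)\cong\Z$ is onto.

A homomorphism $A\to\ell^{\fS_n}_r$ gives a map $(\sd^rI^n,\sd^r\partial I^n)\to(S_k(P),\eta(*))$, which represents the image of its class in $\pi_nS_k(P)$. Some $n$-simplex of $P$ is not the support of the image of any $n$-simplex of $\sd^rI^n$. Deleting its interior gives a contractible subcomplex $P'$, and the map lands in $S_k(P')$. By Lemma \ref{lem:km} it represents $0$. Thus every class that comes from $[A,\ell^{\fS_n}_r]$ maps to $0$ in $\Z$, and (i) follows.

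(ii) Suppose that an algebra $C$ represents the functor, which we identify with $[-,\ell^{\fS_n}_\bul]$. The universal element is the class of some $C\to\ell^{\fS_n}_r$. Then, for every $A$, every element of $[A,\ell^{\fS_n}_\bul]$ comes from $[A,\ell^{\fS_n}_r]$. This contradicts (i).

(iii) The spaces $\cH(A,0)$ are points. A pullback $C$ would thus satisfy $[A,C]\cong\pi_1(\cH(A,\ell),0)$ naturally in $A$, contradicting (ii). The last assertion holds because the Dwyer--Kan localization of a category of fibrant objects has finite limits \cite[Proposition 7.5.6]{cis}.
\end{proof}

\subsection{Finite complexes as ind-algebras}
Let $\varphi:|K/L|\to|K'/L'|$ be a pointed continuous map. By Theorem \ref{thm:intro}(iii), precomposition with $\varphi$ is a natural transformation $[-,\ell^{(K',L')}_\bul]\to[-,\ell^{(K,L)}_\bul]$. It therefore defines a morphism $\varphi^*$ in $[\Algl]^\ind$, which is functorial in $\varphi$ and depends only on its pointed homotopy class. Combining this with Lemma \ref{lem:km} gives a version of the results of \cite{km,jardine} in which the only relation imposed on algebra homomorphisms is polynomial homotopy.

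\begin{coro}
Suppose that $\ell$ is a domain. For all pairs $(K,L)$ and $(K',L')$, the assignment $\varphi\mapsto\varphi^*$ is a bijection
\[[\,|K/L|,|K'/L'|\,]_*\cong\Hom_{[\Algl]^\ind}\big(\ell^{(K',L')}_\bul,\ell^{(K,L)}_\bul\big).\]
In particular, $\pi_m(S^n)\cong\Hom_{[\Algl]^\ind}(\ell^{\fS_n}_\bul,\ell^{\fS_m}_\bul)$.
\end{coro}
\begin{proof}
By functoriality, we may replace $(K',L')$ by any pair whose quotient has the same pointed homotopy type. So assume that $(K',L')=(P,*)$ with $P$ a complex. By Theorem \ref{thm:intro}(iii) and \eqref{eq:test}, the right hand side is
\[\lim_s\big[\ell^{(P,*)}_s,\ell^{(K,L)}_\bul\big]\cong\lim_s\,[\,|K/L|,|S_\ell(\sd^sP)|\,]_*.\]
By Lemma \ref{lem:km} the transition maps are bijective, so the limit is the term with $s=0$. The canonical morphism $\ell^{(P,*)}_0\to\ell^{(P,*)}_\bul$ corresponds to $\eta:P\to S_\ell(P)$, so $\varphi^*$ corresponds to $|\eta|\circ\varphi$. Since $\eta$ is a weak equivalence, this assignment is bijective.
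\end{proof}

\end{document}
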